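\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lbr}{\mathcal L_{br}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\HF}{\widehat{HF}}

\begin{document}

\title{Branched covers of positive knots and an Artin inequality for L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau, Boyer and Gordon asked whether the integers $n\ge 2$ for which the $n$-fold cyclic branched cover of a strongly quasipositive knot is an L-space form an initial interval. We prove that they do if the knot is alternating, or if it bounds a tree plumbing of unknotted quasipositive annuli. In both cases we determine exactly which covers of degree at least four are L-spaces. For arbitrary positive knots we determine this apart from one explicit family of genus two. The main tool is an inequality, valid for every strongly quasipositive link with an L-space branched cover, which is modelled on Artin's criterion for rational singularities.
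\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Links are oriented and lie in $S^3$, and the knots in our theorems are non-trivial. An \emph{L-space} is a rational homology sphere $Y$ with $\dim \HF(Y;\Z/2)=|H_1(Y)|$. Write $\Sigma_n(L)$ for the $n$-fold cyclic branched cover of a link $L$, and put
$$\Lbr(L)=\{n\ge 2:\Sigma_n(L)\text{ is an L-space}\}.$$

Boileau, Boyer and Gordon \cite{BBG} expect $\Lbr(K)$ to be an initial interval of $\{2,3,\dots\}$ for every knot $K$, and they pose the strongly quasipositive case as \cite[Problem 12.1]{BBG}. Their main theorem bounds $\Lbr(K)$ from above in that case, in terms of the roots of the Alexander polynomial. The bound is not sharp, and it does not compare covers of different degrees. For instance, it allows $n\le 8$ for the knot $5_2$, while computer calculations of Lipshitz show that $\Sigma_n(5_2)$ is not an L-space for $n=6,7,8$ \cite[\S 10.2]{BBG}.

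We solve the problem for two large classes of knots by classifying the L-space covers of degree at least four. Two families occur in the classification. We describe them by the Seifert graphs of their positive diagrams. A \emph{theta graph} is a union of three paths which meet exactly in their two common endpoints, the branch vertices.

\begin{itemize}
\item An \emph{odd pretzel knot} is a positive knot $P(p,q,r)$ with $p,q,r\ge 1$ odd. Its Seifert graph is a theta graph with paths of lengths $p,q,r$, and it has genus one. The positive two-bridge knots of genus one are the knots $P(p,1,r)$.
\item A \emph{hexagonal knot} has a positive diagram whose Seifert graph consists of two theta graphs, all six paths having even length, which share one branch vertex $S$. The six crossings on the Seifert circle $S$ lie alternately inside and outside it. These knots have genus two.
\end{itemize}

\begin{thm}\label{thm: main}
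Let $K$ be a positive knot.

$(1)$ If $\Sigma_n(K)$ is an L-space for some $n\ge 4$, then $n\le 5$ and $K$ is a connected sum of odd pretzel knots and hexagonal knots. If $K$ is also alternating, it is a connected sum of odd pretzel knots.

$(2)$ If $K$ is a connected sum of odd pretzel knots, then $\Sigma_n(K)$ is an L-space for $2\le n\le 5$.
\end{thm}

\begin{cor}\label{cor: alternating}
Let $K$ be a strongly quasipositive alternating knot. Then $\Lbr(K)$ is $\{2\}$, $\{2,3\}$ or $\{2,3,4,5\}$. The last case occurs if and only if $K$ is a connected sum of odd pretzel knots.
\end{cor}

The torus knots $T(2,7)$, $T(2,5)$ and $T(2,3)$ realise the three cases. Corollary \ref{cor: alternating} solves \cite[Problem 12.1]{BBG} for alternating knots. Theorem \ref{thm: main} also has a consequence for positive knots which need not be alternating.

\begin{cor}\label{cor: double}
If $K$ is a positive knot and $\Sigma_n(K)$ is an L-space for some $n\ge 4$, then $\Sigma_2(K)$ is an L-space.
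\end{cor}

The second class extends the tree plumbings of positive Hopf bands considered in \cite[\S 9]{BBG}.

\begin{thm}\label{thm: arborescent}
Let $K$ be a knot which bounds a plumbing, along a tree, of unknotted annuli with negative framings. Then $\Lbr(K)$ is $\emptyset$, $\{2\}$, $\{2,3\}$ or $\{2,3,4,5\}$. The last case occurs if and only if the tree has two vertices.
\end{thm}

All of our obstructions come from one inequality. Let $F$ be a connected quasipositive surface with Seifert form $V(x,y)=\mathrm{lk}(x^+,y)$ and intersection form $\omega=V-V^T$. Each way of placing $F$ in a page of an open book for the standard contact structure determines a trivialisation of $TF$, which we call an \emph{admissible framing} (\S\ref{sec: inequality}). Two framings differ by a class in $H^1(F;\Z)$.

\begin{thm}\label{thm: inequality}
Suppose that $\Sigma_n(\partial F)$ is an L-space. Let $f_1,\dots,f_n$ be admissible framings of $F$, and let $u_1,\dots,u_n\in H_1(F;\Z)$ be classes, not all zero, whose sum is zero. Then
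$$\Big|\sum_j\langle f_j-f_1,u_j\rangle\Big|+\Big|\sum_{i<j}\omega(u_i,u_j)\Big|+\sum_j V(u_j,u_j)\le -2 .$$
\end{thm}

When the $f_j$ are all equal, this expresses the definiteness of a Stein filling of $\Sigma_n(\partial F)$, which is the obstruction used in \cite{BBG}. Our idea is to use a different contact structure on each of the $n$ sheets of the cover. The resulting Stein structures are not invariant under the deck group. Their Chern classes compensate exactly for the twisting in the bands of $F$, and it is this twisting which makes the bound of \cite{BBG} large.

Theorem \ref{thm: inequality} is modelled on Artin's criterion for a surface singularity to be rational \cite{Ar}. N\'emethi showed that rationality is equivalent to the link of the singularity being an L-space \cite{Ne}. Our proof combines a theorem of Plamenevskaya \cite{Pl} with Avdek's gluing of Stein domains along Liouville hypersurfaces \cite{Av}. The framings of \S\ref{sec: framings} are closely related to the tight contact structures on Seifert surface complements classified by K\'alm\'an and Mathews \cite{KM}, though we construct them directly.

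Several cases of Theorem \ref{thm: main}(2) were known. The case $n=2$ is due to Ozsv\'ath and Szab\'o \cite{OS3}, and $n=3$ to Peters for two-bridge knots \cite{Pe} and to Teragaito in general \cite{Te2}. For two-bridge knots, $n=4$ is due to Teragaito \cite{Te1} and $n=5$ to Hori (see \cite[\S 12.6]{BBG}). Earlier classifications of strongly quasipositive links with L-space covers deal mainly with fibred links; see \cite{BBG2} and the survey in \cite{BGH}. Issa and Turner constructed further knots all of whose covers are L-spaces \cite{IT}.

We do not solve \cite[Problem 12.1]{BBG} in general. Even for positive knots two points remain open. We do not know whether the $4$- and $5$-fold covers of hexagonal knots are L-spaces, or whether $3\in\Lbr(K)$ implies $2\in\Lbr(K)$.

The paper is organised as follows. In \S\ref{sec: stein} we prove a form of Artin's inequality for Stein fillings of L-spaces, and in \S\ref{sec: inequality} we deduce Theorem \ref{thm: inequality}. Admissible framings are constructed in \S\ref{sec: framings} and applied to positive diagrams in \S\ref{sec: diagrams}. In \S\ref{sec: pretzel} we treat odd pretzel knots. The remaining proofs are in \S\ref{sec: proofs}, and \S\ref{sec: questions} lists some questions.

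\section{Stein fillings of L-spaces}\label{sec: stein}

\begin{prop}\label{prop: artin}
Let $X$ be the Stein domain obtained by attaching $2$-handles to $B^4$ along a Legendrian link in $(S^3,\xi_{std})$. If $Y=\partial X$ is an L-space, then
$$|\langle c_1(X),v\rangle|+v\cdot v\le -2\qquad\text{for all non-zero } v\in H_2(X;\Z).$$
\end{prop}

\begin{proof}
The intersection form of $X$ is negative definite by \cite[Theorem 1.4]{OS2}. Let $\mathfrak s_0$ be the canonical spin$^c$ structure of $X$, let $\mathfrak t=\mathfrak s_0|_Y$, and let $c\in HF^+(-Y,\mathfrak t)$ be the contact class. Remove a ball from $X$ and regard the result as a cobordism from $-Y$ to $-S^3$. For each spin$^c$ structure $\mathfrak s$ extending $\mathfrak t$ there is a map
$$\Phi_{\mathfrak s}:HF^+(-Y,\mathfrak t)\to HF^+(-S^3)$$
of degree $(c_1(\mathfrak s)^2+b_2(X))/4$. We use two facts about these maps.
\begin{itemize}
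\item $\Phi_{\mathfrak s_0}(c)$ is the lowest non-zero element $\theta$ of $HF^+(-S^3)$, and $\Phi_{\mathfrak s}(c)=0$ for $\mathfrak s\ne\mathfrak s_0$ (\cite[Theorem 4]{Pl}, \cite[Lemma 2.11]{Gh}).
\item Each $\Phi_{\mathfrak s}$ is onto, because a negative definite cobordism between rational homology spheres with $b_1=0$ induces an isomorphism on $HF^\infty$ \cite[\S 9]{OS1}.
\end{itemize}
Since $Y$ is an L-space, $HF^+(-Y,\mathfrak t)$ is a single tower. As $c\neq 0$ and $Uc=0$, the class $c$ is its lowest non-zero element.

Suppose that $\mathfrak s$ extends $\mathfrak t$ and $c_1(\mathfrak s)^2\ge c_1(\mathfrak s_0)^2$. A homogeneous preimage of $\theta$ under $\Phi_{\mathfrak s}$ has degree at most that of $c$, so it equals $c$. Hence $\mathfrak s=\mathfrak s_0$.

Apply this to $\mathfrak s=\mathfrak s_0\pm PD(v)$, which extends $\mathfrak t$ and differs from $\mathfrak s_0$. We obtain
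$$0>c_1(\mathfrak s)^2-c_1(\mathfrak s_0)^2=4\big(\pm\langle c_1(X),v\rangle+v\cdot v\big).$$
The integer in parentheses is even, since $c_1(X)$ is characteristic.
\end{proof}

\section{The inequality}\label{sec: inequality}

Let $F\subset S^3$ be a compact connected oriented surface with non-empty boundary. Put $H=H_1(F;\Z)$ and $\ell=V+V^T$. With our conventions, the core $\gamma$ of a positive Hopf band has $V(\gamma,\gamma)=-1$.

\subsection{Framings}
A \emph{framing} of $F$ is a homotopy class of oriented trivialisations of $TF$. It assigns a winding number $\rot_f(\gamma)$ to each oriented simple closed curve $\gamma$. The difference $f-f'\in H^1(F;\Z)$ of two framings satisfies $\langle f-f',\gamma\rangle=\rot_f(\gamma)-\rot_{f'}(\gamma)$. By the Poincar\'e--Hopf theorem, the winding numbers of the oriented boundary components of a subsurface $P\subset F$ add up to $\chi(P)$.

Suppose that, by attaching bands to $F$ in $S^3$, we can obtain a page $\widehat F$ of an open book supporting $\xi_{std}$. Projection along a Reeb field identifies $T\widehat F$ with $\xi_{std}|_{\widehat F}$, and $\xi_{std}$ has a unique trivialisation up to homotopy. This gives a framing of $\widehat F$. Its restriction to $F$ is called \emph{admissible}. If a curve on $\widehat F$ is Legendrian realised, its winding number is its rotation number.

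\subsection{Gluing balls along a surface}
Let $F_1,\dots,F_n$ be embeddings of the oriented surface $F$ in the boundaries of $4$-balls $B_1,\dots,B_n$. Write $V_j$ for the Seifert form of $F_j$, and $F_j^\pm$ for its two push-offs. For $1\le j<n$, join a product neighbourhood of $F_j^+$ to one of $F_{j+1}^-$ by a copy of $F\times[-1,1]^2$. Call the resulting oriented $4$-manifold $X(F_1,\dots,F_n)$.

Its boundary is obtained by cutting each $\partial B_j$ along $F_j$ and gluing the pieces cyclically. We call these pieces the \emph{sheets}. If every $F_j$ is the given embedding, the $4$-manifold is the $n$-fold cyclic cover of $B^4$ branched over a pushed-in copy of $F$, and its boundary is $\Sigma_n(\partial F)$ \cite{Ka,AK}.

\begin{lemma}\label{lemma: form}
The manifold $X=X(F_1,\dots,F_n)$ is simply connected. Its second homology is the group of $v=(u_1,\dots,u_n)\in H^n$ with $\sum u_j=0$, and
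\begin{equation}\label{eq: form}
v\cdot v=\sum_jV_j(u_j,u_j)+\sum_{i<j}\omega(u_i,u_j).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from van Kampen's theorem. By the Mayer--Vietoris sequence, a class in $H_2(X)$ is given by cycles $x_1,\dots,x_{n-1}\in H$ in the gluing regions. Set $x_0=x_n=0$ and $u_j=x_j-x_{j-1}$. The class meets $B_j$ in a chain bounded by $x_j^+-x_{j-1}^-$, whose self-linking number in the surface framing is
$$V_j(x_j,x_j)+V_j(x_{j-1},x_{j-1})-2V_j(x_j,x_{j-1})=V_j(u_j,u_j)+\omega(x_{j-1},u_j).$$
Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: inequality}]
Fix a Weinstein structure on $F$ with one $0$-handle, and let $\beta$ be its Liouville form. Let $\widehat F_j$ be a page giving the framing $f_j$. The form $\beta$ extends over the bands of $\widehat F_j$ to a Liouville form. The open book supports a contact form which equals $dt$ plus this extension near a page. Thus each $\partial B_j$ carries a standard contact structure in which the push-offs $F_j^\pm$ are Liouville hypersurfaces isomorphic to $(F,\beta)$.

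Avdek \cite{Av} shows that joining two disjoint isomorphic Weinstein hypersurfaces by $F\times[-1,1]^2$, with the product symplectic form, is a Weinstein cobordism. It has one $(k+1)$-handle for each $k$-handle of $F$. So $X=X(F,\dots,F)$ is a Weinstein domain. Its $n-1$ one-handles join the $n$ balls into a standard ball, and the remaining handles are attached along a Legendrian link. By Eliashberg's theorem \cite{CE} we may regard $X$ as Stein.

The tangent bundle of $X$ is trivial over each $B_j$. Along $\partial B_j$ it is $\xi_{std}\oplus\mathbb C$, and over a gluing region it is $TF\oplus\mathbb C$. The transition function of its determinant line between $B_j$ and $B_{j+1}$ therefore has class $f_j-f_{j+1}$, up to a universal sign. In the notation of Lemma \ref{lemma: form},
$$\pm\langle c_1(X),v\rangle=\sum_{j<n}\langle f_j-f_{j+1},x_j\rangle=\sum_j\langle f_j-f_1,u_j\rangle .$$
Proposition \ref{prop: artin} and \eqref{eq: form} give the inequality without the absolute value on the $\omega$ term. Reversing the order of the pairs $(f_j,u_j)$ changes the sign of that term and leaves the others unchanged.
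\end{proof}

\subsection{Roots}
Call $u\in H$ a \emph{root} if there are admissible framings $f,f'$ with
$$\langle f-f',u\rangle\ge 2\big(-V(u,u)-1\big).$$
If $u$ is a root, so is $-u$.

\begin{cor}\label{cor: roots}
Suppose that $\Sigma_n(\partial F)$ is an L-space, and let $u,u'$ be roots.

$(1)$ If $n\ge 4$, then $|\omega(u,u')|\le 1$.

$(2)$ If $n\ge 6$ and $u+u'$ is a root, then $\omega(u,u')=0$.
\end{cor}

\begin{proof}
Let $u_1,\dots,u_m$ be roots, not all zero, with $2m\le n$. Apply Theorem \ref{thm: inequality} to the sequence
$$u_1,\dots,u_m,-u_1,\dots,-u_m,0,\dots,0.$$
In positions $j$ and $m+j$ use the two framings which show that $u_j$ is a root. This gives
$$\Big|\sum_{i<j\le m}\omega(u_i,u_j)\Big|\le m-1 .$$
For (1) use the pair $(u,u')$. For (2) use the triple $(u,u+u',u')$, for which the left side is $3|\omega(u,u')|$.
\end{proof}

\section{Admissible framings of Murasugi sums}\label{sec: framings}

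Let $G\subset S^2$ be a connected bipartite plane graph, with black and white vertices. Replace the vertices by disjoint discs, oriented like $S^2$ if black and oppositely if white. Replace each edge by a half-twisted band which contributes a positive crossing to the boundary. We call the result the \emph{special surface} $F_G$.

A \emph{cycle} of $G$ means an oriented simple cycle, regarded as a simple closed curve on $F_G$. A cycle $\gamma$ of length $2p$ has $V(\gamma,\gamma)=-p$.

\begin{prop}\label{prop: framings}
Let $F$ be an iterated Murasugi sum of special surfaces. In each of some of the summands choose a cycle $\gamma_i$, of length $2p_i$, and a sign $\epsilon_i$. Then $F$ has an admissible framing $f$ with $\rot_f(\gamma_i)=\epsilon_i(p_i-1)$ for all $i$.
\end{prop}

\begin{proof}
We first enlarge one summand $F_G$, with chosen cycle $\gamma$ of length $2p$. Let $E$ be either of the two closed discs in $S^2$ bounded by $\gamma$.

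In every face of $G$, join one black corner to all the other black corners by disjoint arcs. Adjacent faces have a black vertex in common. So these arcs connect all the black vertices of $G$, and the arcs in $E$ connect all the black vertices in $E$. Choose from the arcs in $E$ a tree spanning the black vertices in $E$, and extend it to a tree $T$ spanning all the black vertices.

Let $\Delta_b$ be a regular neighbourhood of the union of $T$ with the halves of the edges adjacent to black vertices. It is a disc whose boundary crosses each edge of $G$ once. Let $\Delta_w$ be the complementary disc, slightly shrunk. The surface $\widehat F_G$ formed by $\Delta_b$, $\Delta_w$ and the half-twisted bands is obtained from $F_G$ by attaching bands. It is the standard fibre surface of the positive torus link $T(2,c)$, where $c$ is the number of edges of $G$. In a summand with no chosen cycle, make the same construction with any spanning tree.

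The curve $\gamma$ meets $\Delta_b$ in $p$ arcs. By the choice of $T$, the set $\Delta_b\cap E$ is a single disc, adjacent to all $p$ arcs. Attach to this disc thin strips which run beside the other $p$ arcs of $\gamma$. After a slight shrinking we obtain a subsurface $P\subset\widehat F_G$ with $\chi(P)=1-p$, bounded by $\gamma$ and $p$ further curves $\delta_1,\dots,\delta_p$. Each $\delta_k$ passes through exactly two bands, so it is the core of a positive Hopf band. The surface $P$ lies to the left of $\gamma$ for one choice of $E$, and to the right for the other.

Now we reassemble the summands. A Murasugi sum is determined by polygons in the summands. The sides of these polygons which lie on the boundary can be made as short as we like, and the new bands can be attached away from them. The same polygons then define an iterated Murasugi sum $\widehat F$ of the surfaces $\widehat F_G$, and $\widehat F$ is obtained from $F$ by attaching bands. Each $\widehat F_G$ is a page for $\xi_{std}$, and hence so is $\widehat F$ \cite{To}. Let $f$ be its framing.

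Each $\delta_k$ is homologically non-trivial in $\widehat F$, so it can be Legendrian realised. It is then an unknot with Thurston--Bennequin number $-1$, and the Bennequin inequality gives $\rot_f(\delta_k)=0$. The Poincar\'e--Hopf theorem for $P$ now gives $\rot_f(\gamma)=\pm(p-1)$, with the sign determined by the choice of $E$. This choice can be made independently in each summand.
\end{proof}

\begin{cor}\label{cor: sums}
Let $F$ be as in Proposition \ref{prop: framings}, and let $\gamma_1,\dots,\gamma_k$ be cycles in distinct summands with $\sum_{i<j}\ell(\gamma_i,\gamma_j)=k-1$. Then $\gamma_1+\dots+\gamma_k$ is a root. In particular, every cycle is a root.
\end{cor}

\begin{proof}
For $u=\sum\gamma_i$ we have $-V(u,u)-1=\sum(p_i-1)$. Use the two framings given by taking all signs $+$ and all signs $-$.
\end{proof}

For two distinct summands of an iterated Murasugi sum, one of the two off-diagonal blocks of the Seifert form vanishes. So there is a sign $\eta$, depending only on the ordered pair of summands, such that
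\begin{equation}\label{eq: eta}
\ell(a,b)=\eta\,\omega(a,b)
\end{equation}
for all $a$ in the first summand and $b$ in the second. In particular, if $a$ and $b$ are cycles with $\omega(a,b)=\pm1$, then $a+b$ is a root for one of the two orientations of $b$.

\begin{lemma}\label{lemma: chain}
Let $F$ be as in Proposition \ref{prop: framings}. Suppose that $a,b,b'$ are cycles in three distinct summands with $|\omega(a,b)|=|\omega(a,b')|=1$ and $\omega(b,b')=0$. Then $\Sigma_n(\partial F)$ is not an L-space for any $n\ge 4$.
\end{lemma}

\begin{proof}
Orient $b$ and $b'$ so that $\ell(a,b)=\ell(a,b')=1$. By \eqref{eq: eta} we have $\ell(b,b')=0$, so $a$, $a+b$, $a+b'$ and $a+b+b'$ are roots. One of the two numbers
$$\omega(a,a+b+b')=\omega(a,b')+\omega(a,b),\qquad \omega(a+b,a+b')=\omega(a,b')-\omega(a,b)$$
is $\pm2$. Apply Corollary \ref{cor: roots}(1).
\end{proof}

\section{Positive diagrams}\label{sec: diagrams}

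We use three standard properties of a $2$-connected graph $\Gamma$.
\begin{itemize}
\item Any two edges lie on a common cycle.
\item The cycles through a given edge span $H_1(\Gamma;\mathbb Q)$.
\item Call a non-empty proper set of vertices a \emph{bond} if it and its complement both induce connected subgraphs, and identify it with its indicator function. If $xy$ is an edge, the bonds containing $x$ but not $y$ span the functions on the vertices modulo constants.
\end{itemize}
The second follows from an ear decomposition. The third follows from an $st$-numbering, that is, an ordering of the vertices from $x$ to $y$ whose proper initial segments are bonds.

\subsection{A lemma on graphs}

\begin{lemma}\label{lemma: graph}
Let $\Gamma$ be a $2$-connected graph, and let $\omega$ be an integral skew-symmetric form on the functions on its vertices. Suppose that
\begin{itemize}
\item[(a)] the constant functions lie in the radical of $\omega$;
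\item[(b)] $\omega(\{x\},\{y\})=0$ whenever $x$ and $y$ are not adjacent;
\item[(c)] $|\omega(A,A')|\le 1$ for all bonds $A,A'$.
\end{itemize}
Then $\omega$ has rank at most $2$.
\end{lemma}

\begin{proof}
We induct on the number of vertices. If there are at most four, the claim follows from (a). If $\Gamma'$ is obtained by collapsing a connected subgraph of $\Gamma$, then pulling back functions defines a form on $\Gamma'$ which again satisfies (a), (b) and (c).

\smallskip\noindent
\emph{Case 1: two vertices $x,y$ separate $\Gamma$.} Divide the other vertices into non-empty sets $U_1,U_2$ with no edges between them. Let $\Gamma_1$ be obtained by collapsing $U_2\cup\{y\}$ to $y$, and $\Gamma_2$ by collapsing $U_1\cup\{y\}$ to $y$. Both graphs are $2$-connected and contain the edge $xy$. By induction, their forms $\omega_1,\omega_2$ have rank at most $2$. Normalising functions to vanish at $y$, we see from (b) that
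$$\omega(\varphi,\psi)=\omega_1(\varphi|_{\Gamma_1},\psi|_{\Gamma_1})+\omega_2(\varphi|_{\Gamma_2},\psi|_{\Gamma_2}).$$

Suppose that both $\omega_i$ are non-zero. Then there are bonds $A_i,A_i'$ of $\Gamma_i$, containing $x$ but not $y$, with $\omega_i(A_i,A_i')\ge1$. The sets $A_1\cup A_2$ and $A_1'\cup A_2'$ are bonds of $\Gamma$ which pair to at least $2$, contrary to (c). So one $\omega_i$ vanishes, and $\omega$ has rank at most $2$.

\smallskip\noindent
\emph{Case 2: no two vertices separate $\Gamma$.} Every vertex and every pair of adjacent vertices is now a bond. Thus $\omega(\{x\},\{y\})\in\{0,\pm1\}$, and we write $x\to y$ when it equals $1$. If $x\to y\to z$, then
$$\omega(\{x,y\},\{y,z\})=2+\omega(\{x\},\{z\}),$$
so (c) forces $z\to x$. By (a), each vertex has as many incoming arrows as outgoing ones.

Suppose first that the arrows do not connect all the vertices. The indicator function of each component of the graph of arrows lies in the radical of $\omega$. Hence collapsing an edge of $\Gamma$ which joins two components does not change the rank. The collapsed graph is $2$-connected, so we are done by induction.

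Suppose now that the arrows connect all the vertices. Write $N^+(x)$ and $N^-(x)$ for the sets of out-neighbours and in-neighbours of $x$. We have shown that $x\to y$ implies $N^-(x)=N^+(y)$. Fix a triangle $x_0\to x_1\to x_2\to x_0$, with indices modulo $3$, and put $W_i=N^+(x_{i-1})=N^-(x_{i+1})$. Each $w\in W_i$ satisfies $x_{i-1}\to w\to x_{i+1}$, and so
$$N^+(w)=N^-(x_{i-1})=W_{i+1},\qquad N^-(w)=N^+(x_{i+1})=W_{i-1}.$$
By connectedness, the $W_i$ contain all the vertices. The matrix of $\omega$ therefore has at most three distinct rows. Its rank is even, so it is at most $2$.
\end{proof}

\subsection{Blocks}
Let $D$ be a connected positive diagram of a link $L$. Each block $B$ of the Seifert graph of $D$ is a bipartite plane graph, and $L$ bounds an iterated Murasugi sum $F$ of the special surfaces $F_B$ along the Seifert discs \cite{Cr}. In particular $H_1(F)=\bigoplus_B H_1(B)$.

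The \emph{feet} of $B$ on a Seifert circle $S$ are the points at which its crossings are attached to $S$. A cycle of $B$ through $S$ crosses the disc bounded by $S$ in a chord joining two feet, and any two feet are joined by the chord of some cycle. For cycles $a,b$ in different blocks, $\omega(a,b)$ is the intersection number of their chords if they pass through a common Seifert circle, and is zero otherwise.

Two blocks \emph{interlace} if on some Seifert circle there are four feet which belong alternately to the one and the other. By planarity, the two blocks then lie on opposite sides of that circle. Call $D$ \emph{indecomposable} if the relation of interlacing connects the set of blocks.

\begin{lemma}\label{lemma: decomposition}
Every connected positive diagram is a connected sum of indecomposable positive diagrams.
\end{lemma}

\begin{proof}
If $D$ is not indecomposable, there is a Seifert circle $S$ such that the blocks meeting $S$ fall into at least two classes under the equivalence relation generated by interlacing on $S$. The feet of different classes do not alternate, so the feet of some class are consecutive along $S$. Different blocks at $S$ lead to disjoint pieces of $D\setminus S$. Hence there is a simple closed curve which meets $D$ in just two points of $S$ and has crossings on both sides. Now induct on the number of crossings.
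\end{proof}

If two blocks interlace on $S$, their feet form $2k$ maximal consecutive groups, which belong alternately to the two blocks. We call $k\ge 2$ the \emph{alternation number}.

\begin{prop}\label{prop: structure}
Let $D$ be an indecomposable positive diagram of a link $L$, and suppose that $\Sigma_n(L)$ is an L-space for some $n\ge4$. Then one of the following holds.

$(1)$ There is one block, and $\omega$ has rank at most $2$.

$(2)$ There are two blocks, $\omega$ vanishes on the homology of each, and the alternation number is $2$ or $3$.
\end{prop}

\begin{proof}
By Corollary \ref{cor: roots}(1), any two roots pair to $0$ or $\pm1$.

Suppose that there is one block $B$. We may assume that $b_1(B)\ge 2$, so that the plane dual $\Gamma$ of $B$ is $2$-connected. The boundary map identifies the functions on the faces of $B$, modulo constants, with $H_1(B)$, and it takes the bonds of $\Gamma$ to the cycles of $B$. Two faces with no common edge have boundaries which are disjoint curves on $F$. Cycles are roots, so Lemma \ref{lemma: graph} applies and gives (1).

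Now suppose that there are several blocks. Each interlaces with another, so each is $2$-connected. We begin with an observation. Let $B$ and $B'$ interlace on $S$, and let $b$ be a cycle of $B'$ whose chord has feet of $B$ on both sides. Split the vertex $S$ of $B$ along this chord into two vertices joined by a new edge. The new graph is $2$-connected and has the same homology as $B$. Its cycles through the new edge are exactly the cycles $a$ of $B$ with $\omega(a,b)=\pm1$. Therefore these cycles span $H_1(B;\mathbb Q)$.

\smallskip\noindent
\emph{Step 1: $\omega$ vanishes on each $H_1(B)$.} Choose $b$ as above. If $\omega$ does not vanish on $H_1(B)$, the observation gives cycles $a,a'$ of $B$ with $\ell(a,b)=\ell(a',b)=1$ and $\omega(a,a')\neq0$. Then $a+b$ and $a'+b$ are roots, and \eqref{eq: eta} gives
$$\omega(a+b,a')=\omega(a,a')-\eta,\qquad \omega(a'+b,a)=-\omega(a,a')-\eta .$$
One of these has absolute value at least $2$, which is impossible.

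\smallskip\noindent
\emph{Step 2: there are only two blocks.} Otherwise some block $B$ interlaces with two others, $B'$ and $B''$. Choose cycles $b'\subset B'$ and $b''\subset B''$ whose chords each have feet of $B$ on both sides.

If the two interlacings occur on different Seifert circles, then $B'$ and $B''$ are disjoint. Split both vertices of $B$ as above. A cycle through the two new edges gives a cycle $a$ of $B$ which crosses both $b'$ and $b''$.

If they occur on the same circle, then $B'$ and $B''$ lie on the same side of it, so the chords of $b'$ and $b''$ are disjoint. These chords cut off two disjoint arcs of the circle, each containing a foot of $B$. A cycle $a$ through two such feet crosses both $b'$ and $b''$.

In either case $\omega(b',b'')=0$, and we have contradicted Lemma \ref{lemma: chain}.

\smallskip\noindent
\emph{Step 3: the alternation number is at most $3$.} Otherwise there are feet $0,1,\dots,7$ in cyclic order, with the even ones in the first block and the odd ones in the second. Choose cycles $a,b,a',b'$ whose oriented chords are $(0,4),(1,5),(2,6),(3,7)$. Then
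$$\omega(a,b)=\omega(a',b')=\omega(a,b')=\omega(b,a')=\pm1 .$$
By \eqref{eq: eta}, there is one sign $\sigma$ for which both $a+\sigma b$ and $a'+\sigma b'$ are roots. By Step 1 they pair to $\sigma\big(\omega(a,b')+\omega(b,a')\big)=\pm2$, which is impossible.
\end{proof}

\section{Odd pretzel knots}\label{sec: pretzel}

\begin{prop}\label{prop: pretzel}
If $K$ is an odd pretzel knot, then $\Sigma_n(K)$ is an L-space for $2\le n\le5$.
\end{prop}

The proof varies the twisting in each sheet separately. Some of the manifolds which arise have positive first Betti number, so we use twisted coefficients. Let $\Lambda$ be the Novikov field over $\Z/2$. A real $1$-cycle $\zeta$ in a closed $3$-manifold $Y$ determines a finite-dimensional $\Lambda$-vector space $\HF(Y;\Lambda_\zeta)$. It has the following properties (see \cite{OS2,AP,BL,Ni}).
\begin{itemize}
\item If $Y$ is a rational homology sphere, its dimension is that of $\HF(Y;\Z/2)$.
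\item It vanishes if $Y$ contains a sphere with non-zero intersection number with $\zeta$.
\item If $\zeta$ lies in a knot exterior, then the groups of three fillings along slopes at mutual distance one form an exact triangle.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop: pretzel}]
Let $F_0$ be the fibre surface of the positive trefoil $P(1,1,1)$, made of two discs and three bands. Let $c_1,c_2,c_3$ be unknotted circles around the bands. Choose meridians $\mu_i$ and longitudes $\lambda_i$ so that surgery of slope $\mu_i+m\lambda_i$ on $c_i$ changes the $i$th band into one with $2m+1$ positive crossings.

The circle $c_i$ lifts to a circle $c_{ij}$ in the $j$th sheet of $\Sigma_n(\partial F_0)$. For an array $m=(m_{ij})$ with entries in $\{0,1,2,\dots,\infty\}$, let $Y(m)$ be obtained by surgery of slope $\mu_{ij}+m_{ij}\lambda_{ij}$ on each $c_{ij}$. Here $m_{ij}=\infty$ means the slope $\lambda_{ij}$. Then $\Sigma_n(K)=Y(m)$ for an array with finite entries.

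Choose a real $1$-cycle $\zeta$ in the exterior $N$ of the $c_{ij}$ which pairs non-trivially with every non-zero class in $H_2(N,\partial N;\Z)$. Put $r(m)=\dim\HF(Y(m);\Lambda_\zeta)$. For a set $I$ of pairs $(i,j)$, let $e_I$ be the array equal to $\infty$ on $I$ and to $0$ elsewhere, and put $m^I=\prod_{(i,j)\in I}m_{ij}$. Applying the exact triangle repeatedly in each entry gives
\begin{equation}\label{eq: triangle}
r(m)\le\sum_I m^I\,r(e_I)\qquad\text{for all finite } m .
\end{equation}
We write $|H_1|=0$ when $H_1$ is infinite.

\smallskip\noindent
\emph{Claim 1: $r(e_I)=|H_1(Y(e_I))|$ for every $I$.}

The disc bounded by $c_i$ meets $F_0$ in an arc $\alpha_i$. So, in a sheet, $c_i$ is parallel to the boundary curve $\alpha_i^+\cup\alpha_i^-$, and $\lambda_i$ is the framing given by the boundary. Surgery with this framing has the same effect as attaching a $2$-handle along that curve and then a $1$-handle which restores the boundary. The $j$th sheet of $Y(e_I)$ is therefore obtained as follows. Delete from $F_0$ the bands $i$ with $(i,j)\in I$, cut $S^3$ along the remaining surface, and attach the product of each deleted band with an interval.

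If all three bands are deleted in some sheet, then $Y(e_I)$ contains a non-separating sphere, and both sides of the claim are zero.

Otherwise the remaining surface in each sheet is $F_0$, a positive Hopf band or a disc. Then $Y(e_I)$ is an open book with page $F_0$ and monodromy $w=w_1\cdots w_n$. Each $w_j$ is the trefoil monodromy $\delta$, the positive Dehn twist along the core of one of these Hopf bands, or the identity. Since $F_0$ is obtained from any of these Hopf bands by plumbing a positive Hopf band, $\delta^n$ is obtained from $w$ by inserting positive Dehn twists. The fractional Dehn twist coefficient of $\delta$ is $1/6$, so that of $w$ lies in $[0,n/6]\subset[0,1)$.

Baldwin has classified the L-spaces among open books of genus one with connected binding \cite[Theorem 4.1]{Bal}. His list contains every monodromy whose coefficient lies in $(-1,1)$, except for the powers of a single non-separating Dehn twist. In the exceptional case the manifold contains a non-separating sphere. This proves Claim 1.

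\smallskip\noindent
\emph{Claim 2: for finite $m$, we have $|H_1(Y(m))|=\sum_I m^I\,|H_1(Y(e_I))|>0$.}

A surgery presentation shows that $|H_1(Y(m))|=|P(m)|$ for a polynomial $P(m)=\sum_Ia_Im^I$ with $|a_I|=|H_1(Y(e_I))|$. It suffices to show that the non-zero $a_I$ have the same sign and that $a_\emptyset\neq 0$.

The manifold $Y(m)$ bounds $X(F_1,\dots,F_n)$, where $F_j$ is $F_0$ twisted according to the $m_{ij}$. By Lemma \ref{lemma: form}, its intersection form is
$$Q_m(v)=Q_0(v)-\sum_{i,j}m_{ij}\,(u_j\cdot\alpha_i)^2 .$$
Here $Q_0$ is the form of the Milnor fibre of $x^2+y^3+z^n$. For $n=2,3,4,5$ it is negative definite, of type $A_2,D_4,E_6,E_8$. So $-Q_m$ is a positive definite form plus positive semi-definite forms of rank one with coefficients $m_{ij}$. By the Cauchy--Binet formula, the polynomial $\det(-Q_m)$ has non-negative coefficients and positive constant term. Its square agrees with $P(m)^2$ for all finite arrays $m$, so $P=\pm\det(-Q_m)$. This proves Claim 2.

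\smallskip
By \eqref{eq: triangle} and the two claims, $Y(m)$ is a rational homology sphere with $\dim\HF(Y(m);\Z/2)\le|H_1(Y(m))|$. Hence it is an L-space.
\end{proof}

\section{Proofs of the main results}\label{sec: proofs}

Recall that $\Sigma_n(K\#K')=\Sigma_n(K)\#\Sigma_n(K')$, and that a connected sum is an L-space if and only if both summands are.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Part (2) follows from Proposition \ref{prop: pretzel}. For part (1), Lemma \ref{lemma: decomposition} allows us to assume that $K$ has an indecomposable positive diagram. We apply Proposition \ref{prop: structure}, using the fact that $\omega$ is non-degenerate because $K$ is a knot.

If there is one block, its first Betti number is $2$, so it is a theta graph. Its three paths have the same parity. They are odd, since otherwise the boundary would have three components. Thus $K$ is an odd pretzel knot.

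Suppose that there are two blocks $B,B'$, which interlace on $S$ with alternation number $k\in\{2,3\}$. The pairing of $H_1(B)$ with $H_1(B')$ is non-degenerate, since $\omega$ vanishes on each. It depends only on the net flow of a class through each of the $k$ groups of feet, and these flows add up to zero. Hence $b_1(B)=b_1(B')\le k-1$. On the other hand, each block is $2$-connected and has at least $k$ edges at $S$, so its first Betti number is at least $k-1$.

If $k=2$, both blocks are cycles, of lengths $2p$ and $2q$ say. Then $F$ is a plumbing of two unknotted annuli, and $K=P(2p-1,1,2q-1)$. If $k=3$, both blocks are theta graphs with $S$ as a branch vertex. Their paths are even because $\omega$ vanishes on them, so $K$ is hexagonal.

In every case there are cycles $a,b$ with $\omega(a,b)=\pm1$ for which $a+b$ is a root. With one block, take $a,b,a+b$ to be the three cycles of the theta graph. With two blocks, take crossing cycles with $\ell(a,b)=1$. Corollary \ref{cor: roots}(2) now gives $n\le5$.

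Finally, positive knots are strongly quasipositive \cite{Ru}, and a strongly quasipositive alternating knot is special alternating \cite[Corollary 7.3]{BBG}. So if $K$ is alternating, it has a positive diagram in which no two blocks interlace. Its indecomposable summands then have one block each, and no hexagonal knots arise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: alternating}]
The knot is special alternating \cite[Corollary 7.3]{BBG}, hence positive, and $\Sigma_2(K)$ is an L-space \cite[Proposition 3.3]{OS3}. If $\Lbr(K)$ contains some $n\ge4$, then Theorem \ref{thm: main} shows that $K$ is a connected sum of odd pretzel knots and that $\Lbr(K)=\{2,3,4,5\}$. Otherwise $\Lbr(K)$ is $\{2\}$ or $\{2,3\}$, and $K$ is not such a sum by Theorem \ref{thm: main}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: double}]
By Theorem \ref{thm: main}, $K$ is a connected sum of positive knots of genus at most two. These are quasi-alternating by a theorem of Jong and Kishimoto \cite{JK}, so their double branched covers are L-spaces \cite{OS3}.
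\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: arborescent}]
An unknotted annulus with framing $-p<0$ is the special surface of a cycle of length $2p$. So the results of \S\ref{sec: framings} apply to the plumbed surface $F$.

Since $K$ is a knot, the tree has at least two vertices. If it has exactly two, then $K$ is an odd pretzel knot, and $\Lbr(K)=\{2,3,4,5\}$ by Theorem \ref{thm: main}. If it has more, some vertex has two neighbours, and Lemma \ref{lemma: chain} gives $\Lbr(K)\subset\{2,3\}$. It remains to show that $3\in\Lbr(K)$ implies $2\in\Lbr(K)$.

Suppose that $\Sigma_3(K)$ is an L-space. Consider a vertex with core $a$ and framing $-p$. Let its neighbours have cores $b_1,\dots,b_k$ and framings $-p_1,\dots,-p_k$, oriented so that $\ell(a,b_i)=1$. Put
$$u_1=a+\!\!\sum_{\omega(a,b_i)=-1}\!\!b_i,\qquad u_2=a+\!\!\sum_{\omega(a,b_i)=1}\!\!b_i,\qquad u_3=-2a-\sum_ib_i .$$
Then $u_1+u_2+u_3=0$ and $\sum_{i<j}\omega(u_i,u_j)=\omega(u_1,u_2)=k$.

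By Proposition \ref{prop: framings}, we may choose $f_1=f_2$ with winding numbers $p-1$ on $a$ and $p_i-1$ on $b_i$, and $f_3$ with the opposite winding numbers. Extend $\rot_{f_j}$ linearly from the cores to $H_1(F)$. Since $\sum u_j=0$, we have $\sum_j\langle f_j-f_1,u_j\rangle=\sum_j\rot_{f_j}(u_j)$. Direct calculation gives
$$\rot_{f_j}(u_j)+V(u_j,u_j)=\begin{cases}-1&j=1,2,\\ k-2p-2&j=3.\end{cases}$$
Theorem \ref{thm: inequality} therefore gives $2k-2p-4\le-2$. Thus $k\le p+1\le 2p$.

The manifold $\Sigma_2(K)$ bounds the plumbing of disc bundles over spheres along the same tree, in which a vertex of framing $-p$ has Euler number $-2p$. We have shown that the valence of each vertex is at most $2p$, and the inequality is strict at a leaf. So this plumbing is negative definite and has no bad vertices, and its boundary is an L-space \cite{OS4}.
\end{proof}

\section{Questions and remarks}\label{sec: questions}

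The two points left open for positive knots are as follows.

\begin{question}
Are the $3$-, $4$- and $5$-fold cyclic branched covers of hexagonal knots L-spaces?
\end{question}

\begin{question}
If $K$ is a positive knot and $\Sigma_3(K)$ is an L-space, is $\Sigma_2(K)$ an L-space?
\end{question}

Artin's criterion is sufficient as well as necessary, which suggests a common approach to both.

\begin{question}
Let $F$ be the Seifert surface of a connected positive diagram. If all the inequalities of Theorem \ref{thm: inequality} hold for a given $n$, is $\Sigma_n(\partial F)$ an L-space?
\end{question}

The inequalities for $n$ imply those for every smaller degree, because some of the $u_j$ may be taken to be zero. A positive answer would therefore show that $\Lbr(L)$ is an initial interval for every non-split positive link.

For a general quasipositive surface the difficulty is a shortage of roots. When the bands are knotted, there may be too few admissible framings to compensate for the Seifert form, and a further obstruction seems to be needed.

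\end{document}
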